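\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newenvironment{proof}{\noindent{\bf Proof} }{\hspace*{\fill}$\Box$\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1} }{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]

\def\E{{\mathbb E}\,}
\let\eps=\epsilon
\newcommand{\pr}{{\mathbb P}}
\newcommand{\ii}{{\mathbb I}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cz}{{\mathcal Z}}
\newcommand{\weaklyto}{\xrightarrow{d}}
\DeclareMathOperator{\emb}{emb}

\title{Optimal degree conditions for subgraph counts\\ under local weak convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
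\maketitle

\begin{abstract}
Kurauskas proved that the local weak limit of a graph sequence determines the densities of all connected $h$-vertex subgraphs when the $(h-1)$th power of the degree is uniformly integrable. For each connected graph $H$ we give a necessary and sufficient condition for a distributional bound on degrees and core numbers to force this conclusion for $H$. The result holds for arbitrary graphs, and also within degenerate graphs, planar graphs and other classes of bounded expansion. In the latter classes the condition is uniform integrability of one explicit random variable.

We deduce the whole range of sufficient moment conditions, endpoints included. The critical exponents can be irrational: for the four-vertex path in planar graphs the exponent drops from $3$ to $(3+\sqrt5)/2$.

\smallskip
\emph{keywords}: local weak limit, subgraph count, core number, bounded expansion
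\end{abstract}

\section{Introduction}

For a vertex $x$ of a simple graph $G$, let $B_r(G,x)$ be the ball of radius $r$ around $x$, rooted at $x$. Let $d_G(x)$ be the degree of $x$, and let $\kappa_G(x)$ be its \emph{core number}, the largest minimum degree of a subgraph containing $x$. Thus $\kappa_G(x)\le d_G(x)$, and $G$ is $k$-degenerate exactly when all core numbers are at most $k$.

Given finite non-empty graphs $G_1,G_2,\dots$, put $n_1=|V(G_n)|$ and let $v_n^*$ be a uniformly random vertex of $G_n$, with degree $d_n$ and core number $\kappa_n$. A random locally finite connected graph $G^*$ with root $r^*$ is the \emph{local weak limit} \cite{bs} of the sequence, written $(G_n,v_n^*)\weaklyto G^*$, if for each $r$ the isomorphism type of $B_r(G_n,v_n^*)$ converges in distribution to that of $B_r(G^*,r^*)$.

Throughout, $H$ is a connected graph on $h\ge2$ vertices and $\emb(H,G)$ counts the embeddings (injective homomorphisms) of $H$ into $G$. If $H'$ is $H$ with a chosen root, $\emb'(H',G,x)$ counts those that send the root to $x$. We say that \emph{the $H$-counts converge} along a sequence with limit $G^*$ if, for every choice of the root,
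\begin{equation}\label{eq.conv}
 n_1^{-1}\emb(H,G_n)\to\E\emb'(H',G^*,r^*)<\infty .
\end{equation}

Kurauskas \cite[Theorem 2.1]{kur} showed, assuming $\E d_{G^*}(r^*)^{h-1}<\infty$, that (\ref{eq.conv}) holds for all connected $H$ on $h$ vertices if and only if $d_n^{h-1}$ is uniformly integrable. His proof rests on Sidorenko's inequality \cite{sid}, which gives
\begin{equation}\label{eq.sid}
 \emb(H,G)\le\sum_{x\in V(G)}d_G(x)^{h-1}.
\end{equation}
Janson and Kurauskas \cite{jk} extended the inequality and weakened the assumption of local convergence, keeping the same degree condition. The necessity of that condition comes from the star alone. It leaves open what a given $H$ requires, for instance when the graphs are planar or their dense parts are small.

We answer this question for conditions on the law of $(d_n,\kappa_n)$. Theorem~\ref{thm.main} is an exact criterion for each $H$, of which the condition in \cite{kur} is a special case. For degenerate graphs and classes of bounded expansion, Theorem~\ref{thm.explicit} puts the criterion in closed form. Theorem~\ref{thm.moments} determines which moments suffice, both in these classes and for arbitrary graphs. None of the results requires the limit to have a finite $(h-1)$th degree moment.

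Two lines of extremal work are close to ours. Abo Khamis, Nakos, Olteanu and Suciu \cite{anos} bound sizes of joins by $\ell_p$-norms of degree sequences, and show that certain product structures, the normal databases, are extremal for simple degree constraints. Our inflations are these structures. For power functions on unrestricted graphs, the reduction to inflations is essentially theirs; we need it for arbitrary monotone functions and inside a prescribed class. Deeds, Suciu, Balazinska and Cai \cite{dsbc} treat full degree sequences for acyclic joins. In the other line, Liu \cite{liu}, extending work of Eppstein \cite{epp}, Huynh and Wood \cite{hw} and others, found the order of the maximum number of copies of $H$ in $n$-vertex graphs that are $k$-degenerate or lie in a hereditary class of bounded expansion. There it is optimal to duplicate disjoint parts of $H$, and the exponents are integers. With degree constraints one has to duplicate nested parts at different rates, and this produces irrational exponents.

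Section~\ref{sec.criterion} contains the general criterion and Section~\ref{sec.explicit} its explicit forms. Section~\ref{sec.app} deals with random graphs and particular graphs $H$. The main combinatorial lemma is proved in Appendix~\ref{sec.appendix}.

\section{A criterion for a single subgraph count}\label{sec.criterion}

A class of graphs has \emph{bounded expansion} if, for each $r$, the graphs obtained from subgraphs of its members by contracting disjoint connected subgraphs of radius at most $r$ have bounded average degree. Call a class \emph{thin} if it is the class of all $k$-degenerate graphs for some $k$, or if it has bounded expansion and is closed under subgraphs and disjoint unions. Forests, planar graphs and $K_t$-minor-free graphs are examples.

From now on $\cc$ is either a thin class or the class of all graphs, and $H\in\cc$. The letter $C$ denotes constants depending only on $H$ and $\cc$, and on the exponents $p,q$ where these occur. We write $\xi_G(x)=(d_G(x),\kappa_G(x))$ and compare pairs coordinatewise. Passing to a subgraph does not increase $\xi$.

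Choose a positive integer $m_W$ for each non-empty proper subset $W$ of $V(H)$. The corresponding \emph{inflation} $J$ of $H$ has, for each $v\in V(H)$, the vertices $(v,a)$ with $a\in\prod_{W\ni v}\{1,\dots,m_W\}$; these have \emph{type} $v$. Vertices $(u,a)$ and $(v,b)$ are adjacent if $uv\in E(H)$ and $a_W=b_W$ for all $W$ containing both $u$ and $v$. Put
\[
 M=M(J)=\prod_W m_W,\qquad N_v=N_v(J)=\prod_{W\ni v}m_W .
\]
Each choice of all coordinates gives a different embedding, so $\emb(H,J)\ge M$. For $uv\in E(H)$, a vertex of type $v$ has
\begin{equation}\label{eq.nbrs}
 \prod_{W\ni u,\ W\not\ni v}m_W
\end{equation}
neighbours of type $u$. By symmetry $\xi_J$ takes a single value $\xi_J(v)$ on the $N_v$ vertices of type $v$.

A \emph{gauge} is a non-decreasing function $\Phi:\mathbb N_0^2\to[0,\infty]$ such that
\[
 M(J)\le\sum_{v\in V(H)}N_v(J)\,\Phi(\xi_J(v))\qquad\text{for every inflation }J\in\cc .
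\]

\begin{theorem}\label{thm.main}
Let $G_n\in\cc$ and $(G_n,v_n^*)\weaklyto G^*$. Let $z_n:V(G_n)\to\mathbb N_0^2$ satisfy $z_n\ge\xi_{G_n}$, and put $Z_n=z_n(v_n^*)$. Call a sequence $G_n'\in\cc$ \emph{dominated} if, for each $n$, the value of $\xi_{G_n'}$ at a uniformly random vertex is stochastically dominated by $Z_n$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\displaystyle\lim_{t\to\infty}\limsup_{n\to\infty}\ \inf_{\Phi}\ \E(\Phi(Z_n)-t)_+=0$, where the infimum is over all gauges;
\item the $H$-counts converge along every dominated sequence that has a local weak limit, in particular along $\{G_n\}$;
\item the $H$-counts converge along every dominated sequence with local weak limit $G^*$.
\end{enumerate}
\end{theorem}

The basic choices are $Z_n=(d_n,\kappa_n)$ and, if only degrees are known, $Z_n=(d_n,d_n)$. The theorem concerns laws: $G_n'$ may have more vertices than $G_n$, and an individual sequence may satisfy (\ref{eq.conv}) although (i) fails. In general the infimum in (i) is the value of a finite linear program, given in the proof. We evaluate the criterion in closed form for thin classes and for moment conditions.

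\begin{example}\rm
Let $\cc$ be the class of all graphs and $Z_n=(d_n,d_n)$. By (\ref{eq.sid}), $d^{h-1}$ is a gauge. For $d\ge h$, the inflation with $m_W=\lfloor d/h\rfloor$ on singletons and $m_W=1$ otherwise shows that every gauge has $\Phi(d,d)\ge h^{-1}\lfloor d/h\rfloor^{h-1}$. So (i) says that $d_n^{h-1}$ is uniformly integrable. We recover the condition of \cite{kur}, and see that it cannot be weakened for any $H$ if nothing but a bound on the degree law is known.
\end{example}

A \emph{tube} is a non-empty proper subset of $V(H)$ that induces a connected graph. A \emph{tubing} is a family of tubes any two of which are either nested, or disjoint with no edge between them; the terms come from \cite{cd}. An inflation is \emph{supported on} $\cw$ if $m_W=1$ for $W\notin\cw$. A tubing is \emph{admissible} if all inflations supported on it lie in $\cc$. The empty tubing is admissible, and so is every subfamily of an admissible tubing.

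The next lemma replaces an arbitrary graph by one inflation.

\begin{lemma}\label{lem.extract}
Let $G\in\cc$ contain a copy of $H$, let $w:V(G)\to(0,\infty)$ and write $w(G)=\sum_xw(x)$. There are an embedding $\sigma$ of $H$ into $G$ and an inflation $J\in\cc$ such that, for all $v\in V(H)$,
\begin{equation}\label{eq.extract}
 \xi_J(v)\le\xi_G(\sigma(v))\qquad\text{and}\qquad
 \emb(H,G)\,w(\sigma(v))\le C\,w(G)\,\frac{M(J)}{N_v(J)} .
\end{equation}
If $\cc$ is thin, $J$ can be taken to be supported on an admissible tubing.
\end{lemma}

\begin{corollary}\label{cor.gauge}
For every gauge $\Phi$ and every $G\in\cc$ we have $\emb(H,G)\le C\sum_{x}\Phi(\xi_G(x))$.
\end{corollary}

\begin{proof}
We may assume that the left side is positive and the right side finite. Lemma~\ref{lem.extract} with $w=\Phi\circ\xi_G+\eps$ gives
\[
 1\le\sum_v\frac{N_v}{M}\Phi(\xi_J(v))\le\sum_v\frac{N_v}{M}w(\sigma(v))\le\frac{hC\,w(G)}{\emb(H,G)} .
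\]
Let $\eps\to0$.
\end{proof}

We also need some routine facts about local limits; similar ones are used in \cite{kur,jk}.

\begin{lemma}\label{lem.local}
Suppose $(G_n,v_n^*)\weaklyto G^*$.
\begin{enumerate}[(a)]
\item We have $\liminf n_1^{-1}\emb(H,G_n)\ge\E\emb'(H',G^*,r^*)$. The $H$-counts converge if
\begin{equation}\label{eq.small}
 \lim_{\eps\to0}\limsup_{n\to\infty}\ \max_{|S|\le\eps n_1}n_1^{-1}\emb(H,G_n[S])=0 .
\end{equation}
\item Let $S_n$ be a set of $o(n_1)$ vertices. Deleting edges that meet $S_n$ and adding edges inside $S_n$ does not change the limit.
\item If all $G_n$ lie in one thin class, then $d_n$ is uniformly integrable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let
\[
 T_n(t)=n_1^{-1}\sum_x\emb'(H',G_n,x)\,\ii_{|B_h(G_n,x)|\le t},\qquad
 A_n(t)=\{x:|B_{2h}(G_n,x)|>t\}.
\]
Local convergence gives $T_n(t)\to e(t):=\E\emb'(H',G^*,r^*)\ii_{|B_h(G^*,r^*)|\le t}$, and $e(t)$ increases to $\E\emb'(H',G^*,r^*)$. If $|B_h(G_n,x)|>t$, this whole ball lies in $A_n(t)$. Hence
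\begin{equation}\label{eq.trunc}
 0\le n_1^{-1}\emb(H,G_n)-T_n(t)\le n_1^{-1}\emb(H,G_n[A_n(t)]).
\end{equation}
The first inequality gives the lower bound. Also $|A_n(t)|/n_1\to\pr(|B_{2h}(G^*,r^*)|>t)$, which tends to $0$ as $t\to\infty$. So under (\ref{eq.small}), for each $\eta>0$ there is $t$ with $\limsup n_1^{-1}\emb(H,G_n)\le e(t)+\eta<\infty$. This proves (\ref{eq.conv}).

(b) Only balls meeting $S_n$ can change. If $B_r(G_n,x)$ contains $y\in S_n$ and $|B_{2r}(G_n,x)|\le t$, then $x\in B_r(G_n,y)$ and $|B_r(G_n,y)|\le t$. There are at most $t|S_n|$ such $x$. Let $n\to\infty$ and then $t\to\infty$.

(c) A thin class has bounded average degree, so (\ref{eq.small}) holds for $K_2$. By (a), $\E d_n\to\E d_{G^*}(r^*)<\infty$. Together with convergence in distribution this gives uniform integrability.
\end{proof}

\begin{proofof}{Theorem~\ref{thm.main}}
\emph{(i)$\Rightarrow$(ii).} Let $\{G_n'\}$ be dominated, $n'=|V(G_n')|$ and $|S|\le\eps n'$. By Corollary~\ref{cor.gauge}, for every gauge $\Phi$ and every $t>0$,
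\[
 \emb(H,G_n'[S])\le C\sum_{x\in S}\Phi(\xi_{G_n'}(x))\le Cn'\big(\eps t+\E(\Phi(Z_n)-t)_+\big).
\]
Take the infimum over $\Phi$, and let $n\to\infty$, $\eps\to0$ and $t\to\infty$ in this order. We get (\ref{eq.small}) for $\{G_n'\}$.

\emph{(ii)$\Rightarrow$(iii)} is immediate.

\emph{(iii)$\Rightarrow$(i).} Suppose (i) fails. There are a rational $\eta>0$ and indices $n(1)<n(2)<\cdots$ such that $\inf_\Phi\E(\Phi(Z_{n(t)})-t)_+>\eta$ for $t=1,2,\dots$. Fix $t$ and $n=n(t)$, and let $\cz$ be the support of $Z_n$.

Consider the pairs $(J,\zeta)$ where $J\in\cc$ is an inflation and $\zeta:V(H)\to\cz$ satisfies $\zeta(v)\ge\xi_J(v)$ for all $v$. Some edge of $H$ leaves each $W$, so by (\ref{eq.nbrs}) no $m_W$ exceeds the maximum degree of $J$. Thus there are finitely many pairs. Consider the linear program that maximizes
\[
 \sum_{(J,\zeta)}\lambda_{J,\zeta}\big(M(J)-t|V(J)|\big)
\]
over $\lambda\ge0$, subject to
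\begin{equation}\label{eq.pack}
 \sum_{(J,\zeta)}\lambda_{J,\zeta}\sum_{v:\,\zeta(v)=z}N_v(J)\le\pr(Z_n=z),\qquad z\in\cz .
\end{equation}
It is feasible and bounded. By duality its value is $\E\psi(Z_n)$ for some $\psi:\cz\to[0,\infty)$ satisfying $\sum_vN_v(J)(t+\psi(\zeta(v)))\ge M(J)$ for all pairs. Define
\[
 \Phi(y)=t+\min\{\psi(z):z\in\cz,\ z\ge y\},\qquad\min\emptyset=\infty .
\]
This is a gauge, and $(\Phi(Z_n)-t)_+\le\psi(Z_n)$. So the value of the program exceeds $\eta$. Scaling down a rational optimal solution, we get a rational $\lambda$ satisfying (\ref{eq.pack}) and
\[
 \sum\lambda_{J,\zeta}M(J)=\eta,\qquad\sum\lambda_{J,\zeta}|V(J)|<\eta/t .
\]

Take disjoint copies of $G_n$ with $n'$ vertices in total, where $n'$ makes all $n'\lambda_{J,\zeta}$ integers. Take also $n'\lambda_{J,\zeta}$ copies of $J$ for each pair. By (\ref{eq.pack}) we can assign all vertices of these inflations to distinct vertices of the copies of $G_n$, so that a vertex of type $v$ goes to a vertex with $z_n=\zeta(v)$. Let $S$ be the set of vertices used; then $|S|<\eta n'/t$. Delete all edges meeting $S$ to obtain $G_n''$, and then insert the inflations on $S$ to obtain $G_n'$. For indices outside the subsequence put $G_n'=G_n''=G_n$.

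We have $G_n'\in\cc$ and $\xi_{G_n'}\le z_n$ at every vertex, so $\{G_n'\}$ is dominated. By Lemma~\ref{lem.local}(b), both new sequences have limit $G^*$. Along the subsequence, $\emb(H,G_n')\ge\emb(H,G_n'')+\eta n'$. Lemma~\ref{lem.local}(a), applied to $G_n''$, now shows that (\ref{eq.conv}) fails for $G_n'$.
\end{proofof}

\section{Explicit forms of the criterion}\label{sec.explicit}

Let $\overline W$ consist of $W$ and its neighbours in $H$. A tubing $\cw$ is \emph{separated} if $\overline W\subseteq W'$ whenever $W\subsetneq W'$ are in $\cw$. The \emph{depth} $\delta(W)$ of $W\in\cw$ is the number of members of $\cw$ that strictly contain it.

Let $D:(0,\infty)\to[1,\infty)$ be non-increasing with finitely many values. The function $F(s)=\int_0^sD(y)\,dy$ is an increasing bijection of $(0,\infty)$ with $F(s)\ge s$. Write $F^j$, $j\in\mathbb Z$, for its iterates, and define
\begin{equation}\label{eq.Y}
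 Y_\cw(s)=\prod_{W\in\cw}D\big(F^{\delta(W)}(s)\big),\qquad Y(s)=\max_\cw Y_\cw(s),
\end{equation}
where the maximum is over the admissible separated tubings. The map $F$ is suggested by the greedy tree (see, e.g., \cite{aw}), in which the children of the first $s$ vertices are roughly the first $F(s)$ vertices.

Given $G_n$, let $D_n(s)$ be the maximum of $h$ and the $\lceil sn_1\rceil$th largest degree for $s\le1$, and let $D_n(s)=h$ for $s>1$. Define $F_n$ and $Y_n$ from $D_n$. If $U$ is uniform on $(0,1)$, then $D_n(U)$ has the law of $d_n\vee h=\max(d_n,h)$.

\begin{theorem}\label{thm.explicit}
Let $\cc$ be thin, $G_n\in\cc$ and $(G_n,v_n^*)\weaklyto G^*$. The following are equivalent:
\begin{enumerate}[(i)]
\item $Y_n(U)$ is uniformly integrable;
\item the $H$-counts converge along every locally weakly convergent sequence $G_n'\in\cc$ in which the degree of a uniformly random vertex is stochastically dominated by $d_n\vee h$;
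\item the $H$-counts converge along every such sequence with limit $G^*$.
\end{enumerate}
\end{theorem}

We shall see that $Y_n\le D_n^{h-1}$, so (i) is implied by the condition of \cite{kur}.

Now consider moments. For a thin class let $p(H,\cc)$ be the least $p\ge1$ such that
\begin{equation}\label{eq.p}
 \sum_{W\in\cw}\Big(1-\frac1p\Big)^{\delta(W)}\le p\qquad\text{for every admissible separated tubing }\cw,
\end{equation}
where $0^0=1$. For $1\le p\le q<\infty$ and $x\ge y\ge0$ put
\[
 \omega(x,y)=\omega(y,x)=\min\{y+x/p,\ x+y/q\}.
\]
Call $(p,q)$ \emph{good for $H$} if, with $T$ ranging over the spanning trees of $H$,
\begin{equation}\label{eq.pq}
 \min_T\sum_{uv\in E(T)}\omega(x_u,x_v)\le\sum_{v\in V(H)}x_v\qquad\text{for all }x\in[0,\infty)^{V(H)} .
\end{equation}
Nothing is lost by taking $q\ge p$, since $\kappa_n\le d_n$.

\begin{theorem}\label{thm.moments}
Let $1\le p\le q<\infty$. Put $\Psi(d,\kappa)=d^p$ if $\cc$ is thin, and $\Psi(d,\kappa)=d^p+\kappa^q$ if $\cc$ is the class of all graphs. The following are equivalent:
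\begin{enumerate}[(i)]
\item the $H$-counts converge along every locally weakly convergent sequence in $\cc$ for which $\Psi(d_n,\kappa_n)$ is uniformly integrable;
\item there is $C$ such that $\emb(H,G)\le C\sum_x\Psi(\xi_G(x))$ for all $G\in\cc$;
\item $p\ge p(H,\cc)$ in the thin case, and $(p,q)$ is good for $H$ in the case of all graphs.
\end{enumerate}
If they fail, every sequence satisfying the hypotheses of (i) with $n_1\to\infty$ can be turned into a counterexample with the same limit by adding $o(n_1)$ vertices.
\end{theorem}

The proofs use two lemmas. Given a tubing, let $\ell(v)$ be the number of its members containing $v$. These members form a chain, with depths $0,\dots,\ell(v)-1$. Hence, except at finitely many points,
\begin{equation}\label{eq.chain}
 (F^{\ell(v)})'(s)=\prod_{j<\ell(v)}D(F^j(s))=\prod_{W\in\cw,\ W\ni v}D\big(F^{\delta(W)}(s)\big).
\end{equation}

\begin{lemma}\label{lem.tubing}
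A separated tubing $\cw$ has at most $h-1$ members, and each edge of $H$ leaves at most one of them. If $b_0,b_1,\dots$ are positive integers, the inflation $J$ supported on $\cw$ with $m_W=b_{\delta(W)}$ satisfies
\[
 N_v=b_0\cdots b_{\ell(v)-1},\qquad d_J(v)\le h\,b_{\ell(v)} .
\]
\end{lemma}

\begin{proof}
Each member of $\cw\cup\{V(H)\}$ is connected, so it has a vertex that lies in no member strictly inside it. These vertices are distinct, whence $|\cw|\le h-1$.

For an edge $uv$, the tubes containing $u$ or $v$ form a chain. By separation, all but possibly the smallest contain both ends. If the smallest contains $u$ but not $v$, its depth is $\ell(v)$. So (\ref{eq.nbrs}) equals $1$ or $b_{\ell(v)}$.
\end{proof}

\begin{lemma}\label{lem.integral}
Let $\cc$ be thin, let $D$ be as above and let $\nu>0$. If $G\in\cc$ has vertices $x_1,\dots,x_N$ with $d_G(x_i)\le D(i/\nu)$, then
\[
 \emb(H,G)\le C\nu\int_0^{N/\nu}Y(s)\,ds .
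\]
\end{lemma}

\begin{proof}
We may assume $\emb(H,G)>0$. For an admissible separated tubing $\cw$ and $v\in V(H)$ define the non-increasing function
\[
 w_{\cw,v}(y)=\prod_{W\in\cw,\ W\not\ni v}D\big(F^{\delta(W)-\ell(v)}(y)\big).
\]
Substituting $y=F^{\ell(v)}(s)$ and using (\ref{eq.chain}), we get
\[
 \sum_{i=1}^Nw_{\cw,v}(i/\nu)\le\nu\int_0^{N/\nu}w_{\cw,v}
 =\nu\int_0^{F^{-\ell(v)}(N/\nu)}Y_\cw\le\nu\int_0^{N/\nu}Y .
\]
Put $w(x_i)=\sum_{\cw,v}w_{\cw,v}(i/\nu)$. It is enough to prove $\emb(H,G)\le Cw(G)$. Take $\sigma$ and $J$ from Lemma~\ref{lem.extract}, with $J$ supported on an admissible tubing $\ca$. By (\ref{eq.extract}) we only need one vertex $r$ with $M/N_r\le w(\sigma(r))$.

Go through the members $A$ of $\ca$ in order of increasing size. Select $A$ if $\overline W\subseteq A$ for every previously selected $W\subsetneq A$. The selected tubes form an admissible separated tubing $\cw$, to which $\delta$ and $\ell$ now refer. For $W\in\cw$ let
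\[
 \ca_W=\{A\in\ca:\ W\subseteq A,\ \overline W\not\subseteq A\}.
\]
This is a chain containing $W$. By the selection rule, these chains cover $\ca$.

Write $s_v=i/\nu$ when $\sigma(v)=x_i$. Choose $r$ minimizing $F^{-\ell(r)}(s_r)$ and call the minimum $s$, so that $s_v\ge F^{\ell(v)}(s)$ for all $v$. Given $W\in\cw$, take $v\in\overline W$ outside the largest member of $\ca_W$, and a neighbour $u\in W$ of $v$. By separation, $\ell(v)\ge\delta(W)$. Using (\ref{eq.nbrs}) and (\ref{eq.extract}),
\[
 \prod_{A\in\ca_W}m_A\le d_J(v)\le D(s_v)\le D\big(F^{\delta(W)}(s)\big).
\]
If $A\in\ca_W$ avoids $r$, so does $W$. Therefore
\[
 \frac M{N_r}=\prod_{A\in\ca,\ A\not\ni r}m_A\le\prod_{W\in\cw,\ W\not\ni r}D\big(F^{\delta(W)}(s)\big)=w_{\cw,r}(s_r)\le w(\sigma(r)).
\]
\end{proof}

\begin{proofof}{Theorem~\ref{thm.explicit}}
Each $Y_n$ is bounded and non-increasing, so (i) is equivalent to
\begin{equation}\label{eq.Yui}
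 \lim_{\eps\to0}\limsup_{n\to\infty}\int_0^\eps Y_n=0 .
\end{equation}

\emph{(i)$\Rightarrow$(ii).} Let $n'=|V(G_n')|$. By domination, the $i$th largest degree of $G_n'$, and hence of any subgraph, is at most $D_n(i/n')$. For $|S|\le\eps n'$, Lemma~\ref{lem.integral} gives $\emb(H,G_n'[S])\le Cn'\int_0^\eps Y_n$. Apply Lemma~\ref{lem.local}(a).

\emph{(ii)$\Rightarrow$(iii)} is immediate.

\emph{(iii)$\Rightarrow$(i).} Theorem~\ref{thm.main} shows that its condition (i) holds for $Z_n=(d_n\vee h,d_n\vee h)$. Let $\Phi$ be a gauge and put $\phi(y)=\Phi(D_n(y),D_n(y))$. Given $s$ and an admissible separated tubing $\cw$, apply Lemma~\ref{lem.tubing} with $b_j=\lfloor D_n(F_n^j(s))/h\rfloor$. The resulting inflation lies in $\cc$ and has $M\ge(2h)^{-h}Y_\cw(s)$. The gauge inequality and (\ref{eq.chain}) give, for almost all $s$,
\[
 Y_\cw(s)\le C\sum_v(F_n^{\ell(v)})'(s)\,\phi\big(F_n^{\ell(v)}(s)\big).
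\]
By Lemma~\ref{lem.local}(c), $\sup_nF_n(\eps)\to0$ as $\eps\to0$, and so $\eta(\eps):=\sup_nF_n^h(\eps)\to0$. Integrating and summing over $\cw$, we obtain for $\eta(\eps)\le1$ and all $t>0$
\[
 \int_0^\eps Y_n\le C\int_0^{\eta(\eps)}\phi\le C\big(t\,\eta(\eps)+\E(\Phi(Z_n)-t)_+\big).
\]
Take the infimum over $\Phi$, and let $n\to\infty$, $\eps\to0$ and $t\to\infty$. This gives (\ref{eq.Yui}).
\end{proofof}

We shall use two standard facts on core numbers. For an ordering of the vertices of $G$, let $d^+(y)$ be the number of later neighbours of $y$. The first vertex of a subgraph witnessing $\kappa_G(x)$ shows that
\begin{equation}\label{eq.core}
 \kappa_G(x)\le\max_{y\le x}d^+(y).
\end{equation}
A \emph{degeneracy ordering} is obtained by repeatedly removing a vertex of minimum degree. For such an ordering (\ref{eq.core}) is an equality, since just before $y\le x$ is removed the remaining graph contains $x$ and has minimum degree $d^+(y)$. So $\kappa_G$ is non-decreasing along it and $d^+\le\kappa_G$.

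\medskip

\begin{proofof}{Theorem~\ref{thm.moments}}
\emph{(ii)$\Rightarrow$(i).} Applying (ii) to $G_n[S]$ gives (\ref{eq.small}).

\emph{(i)$\Rightarrow$(ii).} If (ii) fails, there are $Q_j\in\cc$ without isolated vertices such that $e_j=\emb(H,Q_j)>j\sum_x\Psi(\xi_{Q_j}(x))$. Let $\{G_n\}$ satisfy the hypotheses of (i) with $n_1\to\infty$; edgeless graphs are one example. Let $j=j(n)\to\infty$ so slowly that $e_j\le n_1$ for large $n$, and add $\lceil n_1/e_j\rceil$ disjoint copies of $Q_j$ to $G_n$. The sum of $\Psi$ over the new vertices, and hence their number, is at most $2n_1/j$. Thus the limit and uniform integrability are preserved. At least $n_1$ embeddings have been added, so (\ref{eq.conv}) fails by Lemma~\ref{lem.local}(a). This also proves the last assertion of the theorem.

\emph{(ii)$\Leftrightarrow$(iii) for thin classes.} We show that (ii) is equivalent to (\ref{eq.p}). This suffices, because the set of $p$ satisfying (\ref{eq.p}) is closed and contains $h-1$, and (ii) persists when $p$ increases. Write $a=1-1/p$.

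Assume (ii), and apply Lemma~\ref{lem.tubing} with $b_j=\lceil L^{a^j}\rceil$ and $L\to\infty$. Since $1+a+\dots+a^{\ell-1}+pa^\ell=p$ for every $\ell\ge0$, we have $N_vd_J(v)^p=O(L^p)$ for all $v$. Hence $M=O(L^p)$, which gives (\ref{eq.p}).

Conversely, assume (\ref{eq.p}). Let $G\in\cc$ have $N$ vertices, none isolated. Let $D(s)$ be its $\lceil s\rceil$th largest degree for $s\le N$, and $D(s)=1$ for $s>N$. Put
\[
 g_j(s)=D(F^j(s))^p\prod_{i<j}D(F^i(s))\ge1 .
\]
Fix an admissible separated tubing $\cw$, with $k_j$ tubes of depth $j$, and let $\Lambda_j=p^{-1}\sum_{i\ge j}k_ia^{i-j}$. The tubes of depth at least $j$ again form such a tubing, so $\Lambda_j\le1$. The numbers
\[
 \lambda_j=\Lambda_j-\Lambda_{j+1}=(k_j-\Lambda_{j+1})/p
\]
are non-negative, since $k_j=0$ implies $\Lambda_{j+1}=0$. Their sum is at most $1$, and $p\lambda_j+\sum_{i>j}\lambda_i=k_j$. Therefore $Y_\cw=\prod_jg_j^{\lambda_j}\le\max_{j<h}g_j$. By Lemma~\ref{lem.integral} with $\nu=1$,
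\[
 \emb(H,G)\le C\sum_{j<h}\int_0^Ng_j=C\sum_{j<h}\int_0^{F^j(N)}D^p .
\]
As $F(s)\le s+\sum_xd_G(x)$, each of the last integrals is at most $\sum_xd_G(x)^p+h\sum_xd_G(x)$. This proves (ii).

\emph{(ii)$\Leftrightarrow$(iii) for all graphs.} Assume (\ref{eq.pq}). By Corollary~\ref{cor.gauge} it is enough to show that $\Psi$ is a gauge. For an inflation $J$ put $R=\sum_vN_v\Psi(\xi_J(v))$ and $x_v=\log(R/N_v)\ge0$. Then $d_J(v)\le e^{x_v/p}$ and $\kappa_J(v)\le e^{x_v/q}$.

For an edge $uv$ let $c_{uv}=\prod_{W\ni u,v}m_W$. The edges between types $u$ and $v$ form $c_{uv}$ disjoint complete bipartite graphs with sides $N_u/c_{uv}$ and $N_v/c_{uv}$. If $x_u\ge x_v$, then $N_u\le N_v$, so $N_v/c_{uv}\le d_J(u)$ and $N_u/c_{uv}\le\kappa_J(v)$. Together these give $R/c_{uv}\le e^{\omega(x_u,x_v)}$. Each $W$ spans at most $|W|-1$ edges of a spanning tree $T$, so
\[
 M\le\frac{\prod_vN_v}{\prod_{uv\in E(T)}c_{uv}}\le R\exp\Big(\sum_{uv\in E(T)}\omega(x_u,x_v)-\sum_vx_v\Big).
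\]
By (\ref{eq.pq}), $M\le R$.

Conversely, suppose that for some $x$ the left side of (\ref{eq.pq}) exceeds the right side by $\eta>0$. Apply Lemma~\ref{lem.kruskal} of the appendix with $\alpha_v=-Lx_v$ and $\beta_{uv}=-L\omega(x_u,x_v)$, and let $m_W=\lceil e^{\tau_W}\rceil$. Then $M/N_v\ge e^{L\eta+Lx_v}$. A vertex of type $v$ has $O(e^{L(\omega(x_u,x_v)-x_u)_+})$ neighbours of type $u$. This is always $O(e^{Lx_v/p})$, and it is $O(e^{Lx_v/q})$ if $x_u\ge x_v$. Ordering the types by increasing $x_v$ and using (\ref{eq.core}), we get $\Psi(\xi_J(v))=O(e^{Lx_v})$. So $\sum_vN_v\Psi(\xi_J(v))=O(e^{-L\eta}M)$, and (ii) fails as $L\to\infty$.
\end{proofof}

\section{Applications}\label{sec.app}

\subsection{Random graphs}

Let $G_n$ now be random, with $n_1$ non-random. We say that $G_n$ converges to $G^*$ \emph{locally in probability} if the proportion of vertices with any given $r$-ball converges in probability to the probability of that ball in $G^*$. The following extends the sufficient condition for random graphs in \cite[Section 4.1]{kur}.

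\begin{corollary}\label{cor.random}
Let $\Psi$ satisfy the equivalent conditions of Theorem~\ref{thm.moments}. Suppose that $G_n\in\cc$ converges to $G^*$ locally in probability and that $\Psi(d_n,\kappa_n)$ is uniformly integrable. Then (\ref{eq.conv}) holds with convergence in $L^1$.
\end{corollary}

Any simple graph grown by joining each new vertex to at most $k$ earlier ones is $k$-degenerate. So the exponents for thin classes apply to all such growth models, whatever the attachment rule.

\subsection{Particular subgraphs}

Let $P_h$ and $C_h$ be the path and the cycle on $h$ vertices.

\begin{corollary}\label{cor.values}
\begin{enumerate}[(a)]
\item If $\cc$ is thin, $p(H,\cc)$ is an algebraic integer. It is at most the larger root of $p^2-(h-1)p+(h-1-\iota)=0$, where $\iota$ is the independence number of $H$. In particular, $p(H,\cc)<h-1$ unless $H$ is a star.
\item If $\cc$ is the class of forests and $h\ge3$, then $p(P_h,\cc)$ is the solution $p>1$ of
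\[
 (1-1/p)^{\lfloor(h-1)/2\rfloor}+(1-1/p)^{\lceil(h-1)/2\rceil}=1 .
\]
Thus $p(P_{2k+1},\cc)=(1-2^{-1/k})^{-1}$. Every thin class containing all forests has $p(P_4,\cc)=(3+\sqrt5)/2$.
\item For planar graphs, and for $k$-degenerate graphs with $k\ge2$, we have $p(C_h,\cc)=\lfloor h/2\rfloor$.
\item For $1\le p\le q$ and $q>1$, the pair $(p,q)$ is good for $P_4$ if and only if
\[
 p\ge2+\frac{1-1/p}{1-1/q}.
\]
\end{enumerate}
\end{corollary}

The boundary curve in (d) starts at $p=q=3$, which is the condition of \cite{kur}. It has $p<3$ for every $q>3$, and $p\to(3+\sqrt5)/2$ as $q\to\infty$.

\begin{example}\rm
Theorem~\ref{thm.explicit} is finer than the moment conditions. For $P_4$ in planar graphs, $Y(s)=D(s)^2D(F(s))$. Suppose that one vertex of $G_n$ has degree $\Delta_n\to\infty$ and all other degrees are bounded. For fixed $\eps$ and large $n$, the integral $\int_0^\eps Y_n$ has order $\eps+\Delta_n^2/n_1$. So the criterion is $\Delta_n=o(n_1^{1/2})$. The best moment condition requires $\Delta_n=o(n_1^{(3-\sqrt5)/2})$, and the third moment requires $\Delta_n=o(n_1^{1/3})$.
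\end{example}

\subsection{Proofs}

\begin{proofof}{Corollary~\ref{cor.random}}
We use the notation of (\ref{eq.trunc}). For fixed $t$, the variables $T_n(t)$ are bounded and converge in probability to $e(t)$, hence also in $L^1$. By Theorem~\ref{thm.moments}(ii), the expectation of the right side of (\ref{eq.trunc}) is at most $C\,\E\Psi(d_n,\kappa_n)\ii_{v_n^*\in A_n(t)}$. Its upper limit $\eta(t)$ tends to $0$ as $t\to\infty$, by uniform integrability. It follows that $e(t')\le e(t)+\eta(t)$ for $t'>t$. So $\lim_te(t)$ is finite, and (\ref{eq.trunc}) gives the convergence.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor.values}}
(a) If $p=p(H,\cc)>1$, then by minimality (\ref{eq.p}) is an equality for some $\cw$. Multiplying by $p^h$ gives a monic equation with integer coefficients. A separated tubing has at most $h-1$ members, and at most $\iota$ of them have depth $0$. So the sum in (\ref{eq.p}) is at most $\iota+(h-1-\iota)(1-1/p)$, which gives the bound. Only stars have $\iota=h-1$.

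(b) Duplicating a subpath that contains neither end of $P_h$ creates a cycle, while inflations supported on a tubing of end segments are forests. So the admissible tubings consist of $i$ initial and $j$ terminal segments. They are separated, and exactly the pairs with $i+j\le h-1$ occur. With $a=1-1/p$, the sum in (\ref{eq.p}) is $p(2-a^i-a^j)$, so the condition reads $a^i+a^j\ge1$. By monotonicity and convexity the worst case has $i+j=h-1$ and $|i-j|\le1$. For $P_4$ the resulting value equals the upper bound in (a).

(c) Two edges leave each tube of $C_h$, so by Lemma~\ref{lem.tubing} a separated tubing has at most $\lfloor h/2\rfloor$ members. The singletons of a largest independent set give this many tubes of depth $0$, and the inflations supported on them are planar and $2$-degenerate.

(d) We have $\omega(x,y)-x\le y/p$ for all $x,y\ge0$, with equality at $x=0$. So in (\ref{eq.pq}) we may put $0$ at both ends of the path. By homogeneity the condition becomes
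\[
 \omega(1,y)-(1+y)(1-1/p)\le0\qquad\text{for }0\le y\le1 .
\]
Let $\theta=(1-1/p)/(1-1/q)$. At $y=\theta$ the inequality says $p\ge2+\theta$. The left side has slope $1/p$ on $[0,\theta]$ and slope $1/p+1/q-1$ on $[\theta,1]$, so for $p\ge2$ it is largest at $\theta$.
\end{proofof}

\appendix

\section{Proof of Lemma~\ref{lem.extract}}\label{sec.appendix}

We read the multiplicities of the inflation from the marginals of a random embedding. The first lemma converts numbers on the vertices and edges of $H$ into numbers on subsets.

\begin{lemma}\label{lem.kruskal}
Let $\alpha_v$, $v\in V(H)$, and $\beta_e$, $e\in E(H)$, be real numbers. Put $\gamma=\sum_v\alpha_v-\max_T\sum_{e\in E(T)}\beta_e$, with $T$ ranging over spanning trees. Let $H_s$ be the spanning subgraph of $H$ formed by the edges with $\beta_e>s$. For a non-empty proper subset $W$, let $\tau_W$ be the Lebesgue measure of the set of $s<\min_{v\in W}\alpha_v$ for which $W$ is a component of $H_s$. Then for all vertices $v$ and edges $uv$,
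\[
 \sum_{W\not\ni v}\tau_W\ge\gamma-\alpha_v,\qquad
 \sum_{W\ni u,\ W\not\ni v}\tau_W\le(\alpha_u-\beta_{uv})_+ .
\]
\end{lemma}

\begin{proof}
A number $s$ contributes to at most one term of the second sum, and only if $\beta_{uv}\le s<\alpha_u$. This proves the second inequality and shows that all $\tau_W$ are finite.

Adding one constant to all $\alpha_v$ and $\beta_e$ changes neither side of the first inequality, so assume they are positive. Let $T$ be a maximum spanning tree produced by Kruskal's algorithm. Then $H_s$ has $h-|\{e\in E(T):\beta_e>s\}|$ components. Discard the one containing $v$, and those containing a vertex $u\ne v$ with $\alpha_u\le s$. At least
\[
 |\{u\ne v:\alpha_u>s\}|-|\{e\in E(T):\beta_e>s\}|
\]
components remain. Integrate over $s>0$.
\end{proof}

Let $\cw(\alpha)$ consist of the components, other than $V(H)$, of the induced graphs $H[\{v:\alpha_v>s\}]$, $s\in\mathbb R$. This is a tubing. If $\beta_{uv}=\min(\alpha_u,\alpha_v)$ on all edges, then $\tau_W=0$ for $W\notin\cw(\alpha)$.

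For a non-empty family $\ce$ of embeddings of $H$ into $G$, let $X=(X_v)$ be uniform on $\ce$. Let $\mu_v$ and $\mu_{uv}$ be the laws of $X_v$ and $(X_u,X_v)$. To each $\sigma\in\ce$ attach the numbers
\begin{equation}\label{eq.ab}
 \alpha_v=-\log\mu_v(\sigma(v)),\qquad
 \beta_{uv}=\alpha_u+\alpha_v+\log\mu_{uv}(\sigma(u),\sigma(v)).
\end{equation}
If $X_u$ determines $X_v$, then $\beta_{uv}=\alpha_v\le\alpha_u$.

We need the following theorem of Ne\v set\v ril and Ossona de Mendez \cite{no}. A graph has \emph{tree-depth} at most $h$ if there is a rooted forest on its vertex set, with at most $h$ levels, such that every edge of the graph joins a vertex to one of its ancestors.

\begin{theorem}\label{thm.no}
For every class of bounded expansion and every $h$ there is $N$ such that each graph in the class has a vertex colouring with $N$ colours in which any $h$ or fewer colour classes induce a graph of tree-depth at most $h$.
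\end{theorem}

\begin{lemma}\label{lem.thin}
Let $\cc$ be thin and let $G\in\cc$ contain a copy of $H$. There is a family $\ce$ of at least $\emb(H,G)/C$ embeddings such that, for every $\sigma\in\ce$, we have $\beta_{uv}=\min(\alpha_u,\alpha_v)$ on all edges and $\cw(\alpha)$ is admissible.
\end{lemma}

\begin{proof}
\emph{Degenerate graphs.} Order $V(G)$ so that each vertex has at most $k$ later neighbours, and number those neighbours. Classify the embeddings by the order they induce on $V(H)$ and, for each edge $uv$ with $u<v$, by the number of $\sigma(v)$ as a later neighbour of $\sigma(u)$. Let $\ce$ be a largest class.

For an edge $uv$ with $u<v$, $X_u$ determines $X_v$, so $\beta_{uv}=\alpha_v\le\alpha_u$. Hence every member of $\cw(\alpha)$ containing $v$ contains $u$. In an inflation supported on $\cw(\alpha)$, a vertex of type $u$ therefore has exactly one neighbour of type $v$. Each vertex of $H$ has at most $k$ later neighbours, so the inflation is $k$-degenerate.

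\emph{Bounded expansion.} There are finitely many tubings, and $\cc$ is closed under subgraphs. So we can fix $m$ such that a tubing is admissible whenever the inflation supported on it with all its multiplicities equal to $m$ lies in $\cc$.

By Theorem~\ref{thm.no}, a constant fraction of the embeddings lie in one subgraph $G_0$ of tree-depth at most $h$. Let $R$ be a forest witnessing this. Assign each vertex of $G_0$ independently to a random vertex of $H$; an embedding agrees with the assignment with probability $h^{-h}$. Then fix the levels of the images by the pigeonhole principle. This gives disjoint lists $L_v\subseteq V(G_0)$, each within one level of $R$, such that the family $\ce$ of all embeddings with $\sigma(v)\in L_v$ for every $v$ is a constant fraction of the total. Now and after each later change we \emph{trim} the lists, deleting the vertices that no member of $\ce$ uses.

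In a connected subgraph of $G_0$, a vertex closest to the root of $R$ is an ancestor of all the others. So every connected set $W\subseteq V(H)$ has a \emph{top} vertex, the same for all $\sigma\in\ce$, whose image is an ancestor of the rest of $\sigma(W)$. Start with $W=V(H)$, remove its top vertex and recurse on the components. This defines a rooted tree on $V(H)$. Write $\pi(u)$ for the parent of $u$, and $W_u$ for the set in the recursion whose top is $u$; it consists of $u$ and its descendants. Every edge of $H$ joins a vertex to one of its ancestors, so the sets $W_u$ with $u$ not the root form a tubing.

For $x\in L_u$, let $f(x)$ be its ancestor in $R$ at the level of $L_{\pi(u)}$. Then
\begin{equation}\label{eq.product}
 \ce=\Big\{\sigma\in\prod_vL_v:\ f(\sigma(u))=\sigma(\pi(u))\text{ for every non-root }u\Big\}.
\end{equation}
Indeed, a map on the right is injective because the lists are disjoint. It preserves edges because, by trimming, it agrees with some member of $\ce$ on any vertex together with its ancestors.

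Process the non-root vertices $u$, descendants before ancestors. Call $y\in L_{\pi(u)}$ \emph{rich} if it has at least $m$ preimages under $f$ in $L_u$. If at least half of the members of $\ce$ use a rich vertex, keep only the rich vertices in $L_{\pi(u)}$ and call $u$ \emph{free}. Otherwise keep in $L_u$, for each $y$, only one most frequently used preimage. In either case at least a fraction $1/(2m)$ of $\ce$ survives.

If $u$ is free, all vertices remaining in $L_{\pi(u)}$ stay rich. To see this, note that later steps delete directly only from lists $L_v$ with $v\notin W_u$. Suppose $y$ survives such a step and the subsequent trimming, and let $x$ be one of its preimages in $L_u$ before the step. By (\ref{eq.product}), we can combine a surviving embedding through $y$, taken outside $W_u$, with an earlier embedding through $x$, taken on $W_u$. So $x$ survives too.

At the end, choose a vertex in the list of the root and move down the tree. Take $m$ preimages of each chosen vertex when the child is free, and one otherwise. By (\ref{eq.product}) this exhibits, as a subgraph of $G$, the inflation with multiplicity $m$ on $\ca=\{W_u:u\text{ free}\}$ and $1$ elsewhere. So $\ca$ is admissible.

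In the final family, $X_u$ determines the values of $X$ at all ancestors of $u$. Thus $\beta_{uv}=\min(\alpha_u,\alpha_v)$ on edges, and $\alpha_u\ge\alpha_{\pi(u)}$. If $u$ is not free, $X_{\pi(u)}$ also determines $X_u$, and so $\alpha_u=\alpha_{\pi(u)}$. When $\{v:\alpha_v>s\}$ is not all of $V(H)$, its components are the sets $W_u$ with $\alpha_{\pi(u)}\le s<\alpha_u$. Therefore $\cw(\alpha)\subseteq\ca$.
\end{proof}

\begin{proofof}{Lemma~\ref{lem.extract}}
Take $\ce$ from Lemma~\ref{lem.thin} if $\cc$ is thin, and let $\ce$ consist of all embeddings otherwise. Fix a degeneracy ordering of $G$. For a spanning tree $T$ of $H$, the formula
\[
 \nu_T(x)=\prod_v\mu_v(x_v)\prod_{uv\in E(T)}\frac{\mu_{uv}(x_u,x_v)}{\mu_u(x_u)\mu_v(x_v)}
\]
defines a probability distribution on the product of the supports of the $\mu_v$, as one sees by summing over leaves successively. It is the tree approximation of Chow and Liu \cite{cl}. Consider the random variables
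\[
 |\ce|\,\nu_T(X),\qquad
 \frac{w(X_v)}{w(G)\mu_v(X_v)},\qquad
 \frac{\mu_v(X_v)}{\mu_{uv}(X_u,X_v)\,d_G(X_v)},\qquad
 \frac{\mu_v(X_v)\,\ii_{X_u>X_v}}{\mu_{uv}(X_u,X_v)\,\kappa_G(X_v)},
\]
for all spanning trees $T$, vertices $v$ and ordered pairs $(u,v)$ of adjacent vertices. Each has mean at most $1$. For the last two this holds because a vertex $y$ has $d_G(y)$ neighbours, at most $\kappa_G(y)$ of which come later.

Let $K$ be the number of these variables; it depends only on $H$. Their sum is at most $K$ at some $\sigma\in\ce$. For this $\sigma$, in the notation of (\ref{eq.ab}) and Lemma~\ref{lem.kruskal},
\begin{gather}
 e^\gamma\ge|\ce|/K,\qquad e^{-\alpha_v}\ge\frac{w(\sigma(v))}{Kw(G)},\label{eq.size}\\
 e^{\alpha_u-\beta_{uv}}\le Kd_G(\sigma(v)),\qquad
 e^{\alpha_u-\beta_{uv}}\le K\kappa_G(\sigma(v))\ \text{ if }\sigma(u)>\sigma(v).\label{eq.degs}
\end{gather}
Define $J$ by
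\[
 m_W=\max\big\{1,\lfloor e^{\tau_W}/(Kh)\rfloor\big\}.
\]
If $\cc$ is thin, $J$ is supported on the admissible tubing $\cw(\alpha)$. So $J\in\cc$ in all cases. Since $m_W\ge e^{\tau_W}/(2Kh)$, Lemma~\ref{lem.kruskal} and (\ref{eq.size}) give
\[
 \frac M{N_v}\ge(2Kh)^{-2^h}e^{\gamma-\alpha_v}\ge\frac{\emb(H,G)\,w(\sigma(v))}{C\,w(G)} .
\]

It remains to bound $\xi_J(v)$. A product of some of the $m_W$ either equals $1$ or is at most $(Kh)^{-1}\exp\sum\tau_W$, with the sum over the same sets. Write $d=d_G(\sigma(v))$. By (\ref{eq.nbrs}), Lemma~\ref{lem.kruskal} and (\ref{eq.degs}), a vertex of type $v$ has at most $\max(1,d/h)$ neighbours of each adjacent type. There are at most $\min(d,h)$ such types, since $\sigma$ is an embedding. Hence $d_J(v)\le d$.

Order the vertices of $J$ by type, following the order of the $\sigma(v)$ in $G$. The same argument, with the second inequality in (\ref{eq.degs}), shows that a vertex of type $v$ has at most $\kappa_G(\sigma(v))$ later neighbours. These bounds are non-decreasing along the order, so (\ref{eq.core}) gives $\kappa_J(v)\le\kappa_G(\sigma(v))$.
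\end{proofof}

\end{document}
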